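# The optimal Hölder exponent for the porous medium equation with a source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bounded solutions of $u_t-\Delta(|u|^{m-1}u)=f\in L^{q,r}$ are Hölder continuous with every exponent that is smaller than the optimal exponent of the homogeneous equation and at most the scaling exponent of the source. Neither threshold can be raised. For nonnegative solutions we bound the homogeneous exponent from below by explicit formulas, for all $m>1$ and $n\ge2$, and we determine its exact asymptotics as $m\to\infty$. In particular, the Aronson–Graveleau focusing solution is asymptotically the least regular of all nonnegative solutions, radial or not.

## 1. Introduction

Let $m>1$, $\mu=m-1$, $u^m=|u|^{m-1}u$ and $Q_R=B_R\times(-R^2,0]\subset\mathbb R^n\times\mathbb R$. We study

$$u_t-\Delta u^m=f,\qquad f\in L^{q,r}=L^r_tL^q_x,\qquad \beta:=2-\frac nq-\frac2r>0, \tag{1}$$

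with $1\le q,r\le\infty$. A *solution* is a locally bounded distributional solution with $|u|^{\mu/2}u\in L^2_{\rm loc}W^{1,2}_{\rm loc}$. It is *homogeneous* if $f=0$. Put

$$\gamma_*=\frac{\beta}{m-\mu/r}=\frac{(2q-n)r-2q}{q[mr-(m-1)]},\qquad \theta(\gamma)=2-\mu\gamma .$$

Let $\alpha_0$ be the supremum of those $\alpha\in(0,1]$ for which there is $K$ such that

$$|h(x,t)-h(y,t)|\le K|x-y|^\alpha\quad\text{in }Q_{1/2} \tag{2}$$

for all homogeneous solutions with $|h|\le1$ in $Q_1$. Define $\alpha_+$ in the same way, using only nonnegative $h$. The classical theory and the travelling wave $c(x_1+t)_+^{1/\mu}$ give $0<\alpha_0\le\alpha_+\le\min\{1,1/\mu\}$.

### Previous results

Araújo, Maia and Urbano [AMU] proved that solutions of (1) are $C^\gamma$ in space and $C^{\gamma/\theta(\gamma)}$ in time with $\gamma=\min\{\alpha_0^-/m,\gamma_*\}$. Here $\alpha_0^-$ is any number below $\alpha_0$. The best result we know is Diehl's [Di]:

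$$\gamma=\min\Big\{\frac{2\alpha_0^-}{2+(m-1)\alpha_0},\ \gamma_*\Big\}. \tag{3}$$

The doubly nonlinear result of [BSR] gives the same exponent for (1); see the table in [ASRR].

For $n=1$ one has $\alpha_+=\min\{1,1/\mu\}$, by work of Aronson (see [V]). For $n\ge2$ the value of $\alpha_+$ is unknown, and the available information is as follows.

* The focusing solution of Aronson and Graveleau [AG] equals $c|x|^{\alpha_{AG}}$ at the focusing time. Hence $\alpha_+\le\alpha_{AG}<1/\mu$.
* Bénilan proved an explicit gradient bound when $(n-1)(m-1)^2<1$. For this and later Bernstein-type estimates see [LJ] and the accounts in [GS, SY].
* For general $m$, some high power of $u$ is Lipschitz in space (Ivanov, see [GS]; Sun and Yang [SY]). That power comes from De Giorgi iteration and is not optimized.

### New results

**Theorem 1.** *Let $u$ solve (1) in $Q_1$ with $\|u\|_\infty+\|f\|_{q,r}\le M$. If*

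$$0<\gamma\le\gamma_*\quad\text{and}\quad\gamma<\alpha_0,$$

*then, with $K=K(m,n,q,r,\gamma,M)$,*

$$|u(x,t)-u(y,s)|\le K\big(|x-y|^\gamma+|t-s|^{\gamma/\theta(\gamma)}\big)\quad\text{in }Q_{1/2}.$$

*If $u\ge0$, with $f$ of any sign, then $\alpha_0$ may be replaced by $\alpha_+$. The spatial estimate is false for every $\gamma>\min\{\alpha_0,\gamma_*\}$, and for nonnegative solutions it is false for every $\gamma>\min\{\alpha_+,\gamma_*\}$.*

**Theorem 2.** *Let $n\ge2$, and let $\sigma_0$ be any of the following numbers that applies.*

(a) *If $(n-1)\mu^2<(m+1)^2$, and either $m\ge\sqrt2$ or $(n-1)\mu^2\ge1$:*
$$\sigma_0=\mu\,\frac{(m+1)^2+(n-1)\mu}{(m+1)^2-(n-1)\mu^2}.$$

(b) *If $n=2$:* $\ \sigma_0=\mu\big[1+\tfrac12(1+\sqrt{1+\log m})^2\big]$.

(c) *If $n\ge3$:* $\ \sigma_0=\mu+\frac1n(12n^2m)^{n/2}$.

*Then for every $\sigma>\sigma_0$, every homogeneous solution with $0\le u\le1$ in $Q_1$ satisfies*

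$$|\nabla u^\sigma|\le K(m,n,\sigma)\quad\text{in }Q_{1/2}. \tag{4}$$

*Consequently $\alpha_+\ge\min\{1,1/\sigma_0\}$.*

**Theorem 3.** *Fix $n\ge2$. As $m\to\infty$, we have $\alpha_+/\alpha_{AG}\to1$ and*

$$\alpha_+\sim\frac{2}{m\log m}\quad(n=2),\qquad \alpha_+\sim c_n\,m^{-n/2}\quad(n\ge3),\qquad c_n=\frac{2}{\Gamma(n/2)}\Big(\frac{n-2}2\Big)^{n/2}.$$

For example, let $n=2$ and $m\ge2$. By Theorems 1 and 2(a), nonnegative solutions of (1) are $C^\gamma$ in space whenever

$$\gamma\le\gamma_*\quad\text{and}\quad\gamma<\frac4{(m-1)(m+3)}.$$

For $m=n=2$ and bounded $f$ this gives every $\gamma<0.8$. The numerical value of the upper bound is $\alpha_{AG}\approx0.832$ (from [BAA, Table II]). Formula (3) gives less than $0.59$ even if that upper bound is inserted for $\alpha_0$.

The behaviour of $\alpha_{AG}$ itself for large $m$ was studied in [AGV, ABH]. The new point in Theorem 3 is the matching estimate for all nonnegative solutions. We do not decide whether $\alpha_+=\min\{1,\alpha_{AG}\}$ for every finite $m$, nor whether Theorem 1 holds at $\gamma=\alpha_0$.

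**Methods.** Theorem 1 combines the iteration of [AMU] with an intrinsic version of Kruzhkov's argument for deriving time regularity from space regularity. Theorem 2 uses Bernstein's method, with the gradient weighted by a bounded function of the Li–Yau-type ratio $v_t/|\nabla v|^2$, where $v$ is the pressure. This weight is what overcomes Bénilan's restriction. Theorem 3 uses a comparison of volume and Newtonian potential, in the spirit of Caffarelli and Friedman's work on the Stefan problem [CF].

## 2. Preliminaries

An *ancient solution* will mean a nonnegative homogeneous solution in $\mathbb R^n\times(-\infty,0]$. Where $u>0$, its pressure $v=\frac m\mu u^\mu$ satisfies $v_t=\mu v\Delta v+|\nabla v|^2$. Besides linear parabolic theory [LSU], we use the following known facts.

**(F1)** Solutions of (1) in $Q_1$ with $\|u\|_\infty+\|f\|_{q,r}\le M$ are equicontinuous on each $Q_R$, $R<1$. If the sources tend to $0$ in $L^{q,r}$, a subsequence converges locally uniformly to a homogeneous solution. See [DB, PV] and [AMU, Lemma 2].

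**(F2)** Positive homogeneous solutions are smooth, with interior estimates depending on their upper and lower bounds. Every nonnegative homogeneous solution is, on smaller cylinders, a uniform limit of positive ones [V].

**(F3)** Every nonnegative homogeneous solution in $\mathbb R^n\times(t_0,t_1)$ satisfies the Aronson–Bénilan inequality $\Delta v\ge-K/(t-t_0)$ [AB]. No growth condition is needed, by the Dahlberg–Kenig uniqueness theorem; see [V, Chs. 9, 12, 13]. Letting $t_0\to-\infty$, ancient solutions satisfy $\Delta v\ge0$ and $v_t\ge|\nabla v|^2$ in $\{u>0\}$. In particular they are nondecreasing in $t$.

**(F4)** For $n\ge2$ there are $\alpha_{AG}\in(0,1/\mu)$ and an ancient solution with pressure $|t|^{2/\vartheta-1}F(|x|/|t|^{1/\vartheta})$, where $\vartheta=\theta(\alpha_{AG})$. The profile $F$ vanishes on $[0,1]$ and is positive and increasing on $(1,\infty)$. Moreover $u(x,0)=c|x|^{\alpha_{AG}}$ with $c>0$. See [AG, BAA].

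The letter $K$ denotes constants that may change from line to line, except where it is fixed in a hypothesis.

**Lemma 4.** *Let $0<\alpha<2/\mu$ and $K\ge1$. Let $h$ be a homogeneous solution in $B_\rho\times(-T,0]$ with*

$$|h(0,0)|\le\rho^\alpha,\qquad |h(x,t)-h(0,t)|\le\tfrac18|h(0,t)|+K\rho^\alpha .$$

*Then $|h|\le10K\rho^\alpha$ for $-\min\{T,c\rho^{\theta(\alpha)}\}<t\le0$, where $c=c(m,n,K)>0$.*

*Proof.* Let $N=8K\rho^\alpha$. Whenever $|h(0,t)|\le N$, we have $|h(x,t)-h(0,t)|\le N/4$ in $B_\rho$, and so $|h(x,t)|\le 5N/4$. If $|h(0,t)|$ never reaches $N$, we are done. Otherwise let $t_1<0$ be the largest time with $|h(0,t_1)|=N$.

Let $\chi\ge0$ be a standard mollifier of unit mass supported in $B_\rho$, and put $I(t)=\int h\chi\,dx$. Then $|I(t_1)|\ge3N/4$ and $|I(0)|\le3N/8$. On $[t_1,0]$,

$$|I'|=\Big|\int h^m\Delta\chi\,dx\Big|\le K'(m,n)\rho^{-2}N^m .$$

Hence $|t_1|\ge c'\rho^2N^{-\mu}=c\rho^{\theta(\alpha)}$. ∎

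## 3. Proof of Theorem 1

We treat the signed case. For nonnegative solutions all limits below are nonnegative, so the same proof works with $\alpha_+$.

Fix $\gamma$ as in the theorem. Let $\theta=\theta(\gamma)\in(1,2)$ and $G_\rho=B_\rho\times(-\rho^\theta,0]$. The condition $\gamma\le\gamma_*$ is equivalent to

$$e:=\theta-\gamma-\frac nq-\frac\theta r\ge0. \tag{5}$$

For $\rho\le1$, the function $\rho^{-\gamma}u(\rho x,\rho^\theta t)$ solves (1) in $Q_1$ with a source of norm at most $\rho^e\|f\|_{q,r}\le\|f\|_{q,r}$.

**Lemma 5.** *There are $\lambda,\delta\in(0,1)$ with the following property. If $|u|\le1$ in $Q_1$, $\|f\|_{q,r}\le\delta$ and $|u(0,0)|\le\delta$, then $|u|\le\lambda^\gamma$ in $G_\lambda$.*

*Proof.* Fix $\alpha\in(\gamma,\alpha_0)$. Let $K\ge1$ be as in (2) and $c$ as in Lemma 4. Since $\alpha>\gamma$ and $\theta>\theta(\alpha)$, we can choose $\lambda$ so small that

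$$G_\lambda\subset Q_{1/4},\qquad 10K\lambda^\alpha<\lambda^\gamma,\qquad\lambda^\theta<c\lambda^{\theta(\alpha)}.$$

If no $\delta$ works, (F1) gives a homogeneous solution $h$ with $|h|\le1$, $h(0,0)=0$ and $\sup_{G_\lambda}|h|\ge\lambda^\gamma$. But (2) and Lemma 4 with $\rho=\lambda$ give $\sup_{G_\lambda}|h|\le10K\lambda^\alpha$, a contradiction. ∎

**Lemma 6.** *If $|u|\le1$ in $Q_1$, $\|f\|_{q,r}\le1$ and $|u(0,0)|\ge\delta$, then*

$$|u(x,t)-u(0,0)|\le K\big(|x|^\gamma+|t|^{\gamma/\theta}\big)\quad\text{in }Q_1, \tag{6}$$

*with $K=K(m,n,q,r,\gamma,\delta)$.*

*Proof.* Let $s=2\gamma/\theta$. Then $\gamma<s<2$, and $s\le\beta$ by (5). Fix $s_1$ with $\max\{\gamma,s/2\}<s_1<\min\{1,s\}$. Put $a_0=m|u(0,0)|^\mu\in[m\delta^\mu,m]$.

We use the following linear fact. There are $\kappa,\eta\in(0,1)$ and $K_0$, uniform in $a_0$, such that if

$$z_t=\operatorname{div}(a\nabla z+F)+g,\quad|z|\le1\ \text{ in }Q_1,\qquad\|a-a_0\|_\infty,\ \|F\|_\infty,\ \|g\|_{q,r}\le\eta,$$

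then $|z-\ell|\le\kappa^s$ in $Q_\kappa$ for an affine function $\ell(x)$ with $|\nabla\ell|\le K_0$. Indeed, for solutions of $z_t=a_0\Delta z$, Taylor's formula gives the bound $K_0\kappa^2$, which is at most $\kappa^s/2$ for small $\kappa$. The general case follows by compactness from the energy and De Giorgi–Nash estimates [LSU, Ch. III].

Let $A\in(0,\delta/2)$ be a small constant, fixed below. Replace $u$ by $u(Rx,R^2t)$, which multiplies the bound on the source by $R^\beta$. By (F1), for a small uniform $R$ we then have $|u-u(0,0)|\le A$ in $Q_1$ and $\|f\|_{q,r}\le\eta A$. It suffices to prove (6) for this function.

Starting with $\ell_0=u(0,0)$, we construct affine functions $\ell_j$ such that

$$|u-\ell_j|\le A\kappa^{js}\ \text{ in }Q_{\kappa^j},\qquad|\nabla\ell_{j+1}-\nabla\ell_j|\le K_0A\kappa^{j(s-1)}.$$

Suppose $\ell_0,\dots,\ell_j$ are given. Then $|\nabla\ell_j|\le KA\kappa^{j(s_1-1)}$, and hence $|u-u(0,0)|\le KA\kappa^{js_1}$ in $Q_{\kappa^j}$. Here $K$ is independent of $j$ and $A$. The function

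$$z=\frac{(u-\ell_j)(\kappa^jx,\kappa^{2j}t)}{A\kappa^{js}}$$

solves the linear equation with $a=m|u(\kappa^jx,\kappa^{2j}t)|^\mu$ and $F=A^{-1}\kappa^{j(1-s)}(a-a_0)\nabla\ell_j$. We have

$$|a-a_0|\le KA\kappa^{js_1},\qquad|F|\le KA\kappa^{j(2s_1-s)},\qquad\|g\|_{q,r}\le\eta\kappa^{j(\beta-s)}.$$

If $KA\le\eta$, the linear fact produces $\ell_{j+1}$.

Finally, suppose $\kappa^{j+1}\le\max\{|x|,|t|^{1/2}\}<\kappa^j$. Then

$$|u(x,t)-u(0,0)|\le2A\kappa^{js}+KA\kappa^{j(s_1-1)}|x|\le K\big(|x|^{s_1}+|t|^{s/2}\big),$$

which implies (6). ∎

**The estimate.** Assume $M\ge1$ and let $(x_0,t_0)\in Q_{1/2}$. Choose $R\le1/2$ with $R^\beta\le\delta$, and replace $u$ by $M^{-1}u(x_0+Rx,\,t_0+R^2M^{-\mu}t)$. Then $|u|\le1$ and $\|f\|_{q,r}\le\delta$ in $Q_1$. It suffices to prove (6) for this function, since of any two points we can take the later one as $(x_0,t_0)$.

Let $u_j=\lambda^{-j\gamma}u(\lambda^jx,\lambda^{j\theta}t)$. By (5), each $u_j$ has a source of norm at most $\delta$. Let $k\le\infty$ be the first index with $|u_k(0,0)|>\delta$. Lemma 5 and induction give $|u|\le\lambda^{j\gamma}$ in $G_{\lambda^j}$ for all finite $j\le k$. This proves (6) on $G_{\lambda^j}\setminus G_{\lambda^{j+1}}$ for every $j<k$. If $k<\infty$, Lemma 6 applied to $u_k$ proves (6) on $G_{\lambda^k}$, because (6) is invariant under this scaling.

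**Optimality.** Let $\varphi(z)=\exp(-1/(1-|z|^2))$ in the unit ball of $\mathbb R^{n+1}$, extended by zero. All positive powers of $\varphi$ are smooth. With $\rho_k=8^{-k}$, set

$$u=\sum_{k\ge1}u_k,\qquad u_k=k^{-2}\rho_k^{\gamma_*}\,\varphi\Big(\frac{x-2\rho_ke_1}{\rho_k},\frac{t+1/8}{\rho_k^{\theta(\gamma_*)}}\Big).$$

The supports are disjoint, and $\iint|\nabla u_k^{(m+1)/2}|^2\le K\rho_k^{n+2\gamma_*}$. Since $e=0$ when $\gamma=\gamma_*$, we also have $\|\partial_tu_k-\Delta u_k^m\|_{q,r}\le Kk^{-2}$. Thus $u$ is a bounded nonnegative solution of (1).

This solution is not $C^\gamma$ in space for any $\gamma>\gamma_*$, and its time exponent does not exceed $\gamma_*/\theta(\gamma_*)$. For $\gamma>\alpha_0$ (respectively $\gamma>\alpha_+$), the estimate fails already for $f=0$, by definition. ∎

## 4. Proof of Theorem 2

### 4.1. Reduction to a Liouville property

For $\sigma>\mu$, consider the statement

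**(L$_\sigma$)** Every ancient solution with $|\nabla u^\sigma|$ bounded is constant.

We first record a compactness property.

**(C)** Let $u_k\ge0$ be homogeneous solutions on cylinders exhausting $\mathbb R^n\times(-\infty,0]$, with $u_k(0,0)=1$ and $|\nabla u_k^\sigma|\le K$. Then a subsequence converges to an ancient solution, locally uniformly, and smoothly in some $Q_\rho$.

To see this, note that for $a,b\ge0$ the bound $|a^\sigma-b^\sigma|\le K\rho$ implies $|a-b|\le b/8+K'\rho^{1/\sigma}$. So Lemma 4, with $\alpha=1/\sigma$ and arbitrary $\rho\ge1$, gives locally uniform bounds. Now apply (F1) and (F2).

**Lemma 7.** *(L$_\sigma$) implies (4) for $\sigma$, and hence for every larger exponent.*

*Proof.* Let $d(x,t)=\frac34-\max\{|x|,|t|^{1/2}\}$. By (F2) it suffices to bound $d\,|\nabla u^\sigma|$ for smooth solutions with $0<u\le2$ on $\overline{Q_{3/4}}$.

Suppose there is no such bound. Take solutions $u_k$ whose maxima of $d\,|\nabla u_k^\sigma|$ tend to infinity and are attained at $(x_k,t_k)$. Let $d_k,a_k,g_k$ be the values of $d$, $u_k$, $|\nabla u_k^\sigma|$ there. Then $|\nabla u_k^\sigma|\le2g_k$ on $(x_k,t_k)+Q_{d_k/2}$. Put

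$$\rho_k=a_k^\sigma/g_k,\qquad\tilde u_k=a_k^{-1}u_k(x_k+\rho_kx,\ t_k+\rho_k^2a_k^{-\mu}t).$$

Since $a_k\le2$ and $d_kg_k\to\infty$, both $\rho_k/d_k$ and $\rho_k^2a_k^{-\mu}/d_k^2$ tend to $0$. So $|\nabla\tilde u_k^\sigma|\le2$ on exhausting cylinders, while $\tilde u_k=|\nabla\tilde u_k^\sigma|=1$ at the origin. The limit given by (C) contradicts (L$_\sigma$). ∎

### 4.2. A weighted Bernstein function

Write $\nu=1/(n-1)$ and $\sigma=\mu+C$ with $C>0$. The variables $\zeta\ge0$ and $E\ge0$ are always related by $e^\zeta=1+E$.

**Proposition 8.** *Suppose there are $\zeta_*>0$ and a smooth nondecreasing function $y:[0,\zeta_*]\to(0,1]$ with the following two properties.*

(A) *For $\zeta\ge\zeta_*$,*
$$\mathcal B(E):=\mu E+(\mu-1)C+C^2-\nu(E+C)^2<0.$$

(B) *For $0\le\zeta<\zeta_*$ and all $T\in\mathbb R$, with $V=C+(1-y)T$, $S=C-yT$ and $y'=dy/d\zeta$,*
$$\mathcal Q:=\frac{(1+y)\mu E}{2y}+(\mu-1)C+yV^2-\frac\nu y(E+yV)^2-2y(1-y)T^2-2y'S^2<0.$$

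*Then (L$_\sigma$) holds.*

*Proof.* Let $u$ be a nonconstant ancient solution with $|\nabla u^\sigma|$ bounded. The set $\{u>0,\ \nabla u\ne0\}$ is nonempty. On this set let $w=u^m$ and $g=|\nabla w|$, and define $\zeta$ and $E$ by

$$e^\zeta=1+E=\frac{v_t}{|\nabla v|^2}=\frac{uw_t}{g^2}=\frac{mw\Delta w}{g^2}.$$

By (F3), $\zeta\ge0$. Put

$$j=\frac1y-1,\qquad\Phi(\zeta)=\int_{\min\{\zeta,\zeta_*\}}^{\zeta_*}j,\qquad P=\log|\nabla u^\sigma|^2+\Phi(\zeta).$$

Then $j\ge0$, $j'\le0$, and $\Phi$ is continuous, bounded and nonnegative. In particular $P_*=\sup P$ is finite.

*Step 1: attaining the supremum.* The function $P$ is invariant under translations and under the scalings $u\mapsto\rho^{-1/\sigma}u(\rho x,\rho^{\theta(1/\sigma)}t)$. Take points at which $P\to P_*$, move each to the origin, and scale so that $u=1$ there. By (C) we obtain a limit solution, smooth near the origin, with $|\nabla u^\sigma(0,0)|^2\ge e^{P_*-\Phi(0)}$. For this limit, $P$ attains its maximum over some $Q_\rho$ at $(0,0)$.

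A rotation and a dilation $(x,t)\mapsto(Rx,R^2t)$ change $P$ only by an additive constant. So we may assume that $u=1$ and $\nabla u=e_1$ at the origin. Let $L=(mu^\mu)^{-1}\partial_t-\Delta$. Any smooth function with a maximum over $Q_\rho$ at the origin has zero spatial gradient and nonnegative $L$ there.

*Step 2: identities.* We have $Lw=0$. Differentiating $w_t=mw^{\mu/m}\Delta w$ gives

$$L(\partial w)=\frac\mu m\,\frac{\Delta w}w\,\partial w$$

for every first derivative $\partial$ in space or time. At the origin put

$$H=D^2w/m,\qquad U=1-H_{11},\qquad X=\nabla\log w_t,\qquad z=\partial_1\zeta.$$

Then $\operatorname{tr}H=1+E$ and $\nabla\log g=He_1$. Since $\zeta=\log u+\log w_t-2\log g$, we get $X_1=1+z-2U$. At the origin,

$$L\log u=m,\qquad L\log w_t=\mu(1+E)+|X|^2,$$

$$L\log g=\mu(1+E)-|H|^2+2|He_1|^2\le\mu(1+E)+(1-U)^2-\nu(E+U)^2 .$$

The inequality uses $|H|^2\ge H_{11}^2+2\sum_{i>1}H_{1i}^2+\nu(\operatorname{tr}H-H_{11})^2$.

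*Step 3: the case $\zeta(0,0)<\zeta_*$.* Up to a constant, $P=2\log g+2(C-1)\log u+\Phi(\zeta)$. So $\partial_1P=0$ reads

$$C=U+jz/2. \tag{7}$$

Moreover,

$$LP=2(1+j)L\log g-jL\log w_t+(2C-2-j)L\log u+j'|\nabla\zeta|^2 .$$

Insert Step 2, and use $|X|^2\ge(1+z-2U)^2$ and $|\nabla\zeta|^2\ge z^2$. The constant terms add up to $(2+j)(\mu+1-m)=0$. By (7), the terms linear in $C,U,z$ add up to $2mC-4U-2jz=2(\mu-1)C$. Hence

$$LP\le(2+j)\mu E+2(\mu-1)C+2(1+j)\big[U^2-\nu(E+U)^2\big]-j(2U-z)^2+j'z^2. \tag{8}$$

Set $V=U/y$, $S=z/(2y)$ and $T=V-S$. Then (7) says $C=yV+(1-y)S$, so $V$ and $S$ are as in (B). Since $j'=-y'/y^2$, the right side of (8) equals $2\mathcal Q<0$. This contradicts $LP\ge0$.

*Step 4: the case $\zeta(0,0)\ge\zeta_*$.* Now $\Phi(\zeta)$ is nonnegative and vanishes at the origin. Thus $\log|\nabla u^\sigma|^2$ itself has a maximum there. The computation of Step 3 with $j=j'=0$ gives $U=C$ and $0\le2\mathcal B(E)$, contradicting (A). ∎

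By Lemma 7, it remains to find $y$ in each of the three cases of Theorem 2.

### 4.3. Case (a)

Put $p=m+1$ and $\kappa=\mu+\nu p$. The hypotheses imply $\nu p^2>\mu^2$ and

$$\kappa\le(1+\nu)mp\mu. \tag{9}$$

Indeed, if $m\ge\sqrt2$, then $p\mu\ge1$ and $\kappa\le(1+\nu)m$. If instead $\nu\le\mu^2$, then $\kappa\le\mu(1+\mu p)=\mu m^2$.

Let $\lambda=\mu/(2C)$. The condition $\sigma>\sigma_0$ is equivalent to

$$0<\lambda<\lambda_0:=\frac{\nu p^2-\mu^2}{2m\mu}.$$

Take $y=\delta+\lambda E$ with $\delta>0$ small, and define $\zeta_*$ by $y(\zeta_*)=1$.

*Verification of (A).* We have

$$\lambda^2\mathcal B(1/\lambda)=\tfrac12m\mu(\lambda-\lambda_0)<0,\qquad\mathcal B'(1/\lambda)=\mu-\nu p/\lambda<0,$$

the latter because $\lambda\mu<\nu p^2/(2m)<\nu p$. For small $\delta$, both $\mathcal B$ and $\mathcal B'$ are still negative at $(1-\delta)/\lambda$. Since $\mathcal B$ is concave, (A) follows.

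*Verification of (B).* Put $\tau=\lambda T$ and $R=(1-y)\tau$. Substituting

$$\lambda E=y-\delta,\qquad y'=\lambda+y-\delta,\qquad\lambda V=\frac\mu2+R,\qquad\lambda S=\frac\mu2-y\tau$$

gives

$$\lambda^2\mathcal Q=yW_\lambda-\frac{\delta\lambda\mu(1+y)}{2y}-\frac{\nu\delta^2}y+2\nu\delta\Big(\frac p2+R\Big)+2\delta\Big(\frac\mu2-y\tau\Big)^2, \tag{10}$$

where

$$W_\lambda(y,\tau)=\frac{\lambda\mu}2+2(1+\lambda)\tau(\mu-y\tau)-\Big(\frac\mu2+R\Big)^2-\nu\Big(\frac p2+R\Big)^2 .$$

We claim that $W_\lambda<0$ on $[0,1]\times\mathbb R$. With $s=1-y$,

$$W_{\lambda_0}=-\frac{p\mu\kappa}{4m}+\kappa\Big(\frac pm-s\Big)\tau-\Big(\frac{p\kappa(1-s)}{m\mu}+(1+\nu)s^2\Big)\tau^2 .$$

The discriminant of this quadratic in $\tau$ is

$$\kappa s\Big[\kappa\Big(s-\frac{p\mu}{m^2}\Big)-\frac{(1+\nu)p\mu}m\,s\Big].$$

The bracket is affine in $s$. It is negative at $s=0$. At $s=1$ it is nonpositive, by (9) and $p\mu=m^2-1$. Therefore $W_{\lambda_0}\le0$. Clearly $W_{-1}<0$, and $W_\lambda$ is affine in $\lambda$, so the claim follows.

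The coefficient of $\tau^2$ in $W_\lambda$ is negative for all $y\in[0,1]$. Hence $W_\lambda\le-\eta(1+\tau^2)$ for some $\eta>0$, and (10) gives

$$\lambda^2\mathcal Q\le-\eta y(1+\tau^2)-\frac{\delta\lambda\mu}{2y}+K\delta(1+|\tau|+y\tau^2),$$

with $\eta$ and $K$ independent of $\delta$. Since

$$\frac\eta2y(1+\tau^2)+\frac{\delta\lambda\mu}{2y}\ge\sqrt{\eta\delta\lambda\mu(1+\tau^2)},$$

we get $\mathcal Q<0$ for all $\tau$ once $\delta$ is small. This proves (a).

### 4.4. Cases (b) and (c)

Let $0<y<1$ and $\omega=\frac{1-\nu}{1+\nu}=\frac{n-2}n$. Write $V=C+R$, where now $R=(1-y)T$. Using $S^2\ge C^2-2CyT$, we obtain

$$\mathcal Q\le\frac{(1+y)\mu E}{2y}+(\mu-1-2\nu E)C-\frac{\nu E^2}y+\big[(1-\nu)y-2y'\big]C^2+2R(D-\nu E)-\frac{(1+\nu)y}{1-y}R^2,$$

where $D=yC\big(1-\nu+\frac{2y'}{1-y}\big)\ge0$. Maximizing in $R$, the last two terms together are at most

$$\frac{1-y}{(1+\nu)y}\big(D^2+\nu^2E^2\big).$$

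The $E^2$ part is absorbed by $-\nu E^2/y$. Expanding $D^2$ gives $\mathcal Q\le C\,\mathrm I+C^2\,\mathrm{II}$, where

$$\mathrm I=\frac{(1+y)\mu E}{2yC}-1-2\nu E,\qquad\mathrm{II}=\frac\mu C+2\omega y+4\omega yy'+\frac{4y\,y'^2}{(1+\nu)(1-y)}-2y'.$$

For (B) it is enough to show $\mathrm I\le0$ and $\mathrm{II}<0$. We use the elementary inequality $E\le(1+E/2)\zeta$.

**Case (b).** Here $\nu=1$ and $\omega=0$. Put

$$b=\sqrt{1+\log m},\qquad J=\frac{2C}\mu>(1+b)^2,\qquad\lambda=\frac1{b(b+1)}.$$

Take $\zeta_*=\log m$ and $y=\delta+\lambda\zeta$ with $\delta>0$ small.

For $E\ge\mu$ we have $\mathcal B=E(\mu-E)+(\mu-1-2E)C<0$, which is (A). Since $\lambda\zeta_*=1-1/b$, for small $\delta$ we have $y<1$ and $y/(1-y)\le b$. Therefore

$$\mathrm{II}\le\frac2J+2b\lambda^2-2\lambda=\frac2J-\frac2{(1+b)^2}<0.$$

Also $Jy\ge\zeta$ and $J\ge4$, so

$$\mathrm I=\frac E{Jy}+\frac EJ-1-2E\le\frac E2+\frac E4-2E\le0 .$$

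**Case (c).** It suffices to treat $C=\frac1n(12n^2m)^{n/2}$. Note that $C\ge m$. Put

$$\zeta_*=\log(nC),\qquad k=\frac{n\mu}C,\qquad\phi=ke^{\omega\zeta},\qquad\bar y=\frac\phi{1-6\phi},\qquad y=\bar y-k.$$

On $[0,\zeta_*]$ we have $\phi\le n^2\mu(nC)^{-2/n}<1/12$. Hence

$$k\omega\zeta<y<\bar y<\tfrac16,\qquad y'=\omega\bar y(1+6\bar y)\le2\omega\bar y.$$

As $k\omega=(n-2)\mu/C$ and $n\ge3$,

$$\mathrm I\le\frac{1+E/2}{n-2}-1-\frac{2E}{n-1}\le0,\qquad\mathrm{II}\le\frac\mu C-2k\omega+\Big(8+\frac{16}5-12\Big)\omega\bar y^2<0.$$

For $\zeta\ge\zeta_*$ we have $E+C\ge nC$, and so $\nu(E+C)^2\ge C(E+C)+C^2$. Thus $\mathcal B\le(\mu-C)(E+C)-C<0$, which is (A).

This proves (4) in all three cases. Finally, (4) implies (2) for nonnegative solutions with $\alpha=\min\{1,1/\sigma\}$. ∎

## 5. Proof of Theorem 3

### 5.1. The upper bound

Write $\alpha=\alpha_{AG}$ and use the notation of (F4). Let $U=(\mu F/m)^{1/\mu}$ be the density profile, and put $\phi(\rho)=\vartheta\rho^{n-1}F'(\rho)$.

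The profile satisfies $\vartheta\Delta U^m=\rho U'-\alpha U$ in distributions. Integrating, and using $(U^m)'=UF'$, gives

$$U\phi=\rho^nU-(n+\alpha)\int_1^\rho s^{n-1}U\,ds\qquad(\rho>1).$$

Since $U$ is increasing, it follows that $\phi(1^+)=1$. By (F3), $\phi'\ge0$. Therefore

$$\vartheta F'\ge\rho^{1-n},\qquad\vartheta F\ge\Lambda(\rho):=\int_1^\rho s^{1-n}ds.$$

The pressure equation reads $\mu F\Delta F+F'^2=(\rho F'-\mu\alpha F)/\vartheta$. Hence

$$\phi'=\frac{\rho-\vartheta F'}{\mu\vartheta F}\,\phi-\alpha\rho^{n-1}\le\frac{A'(\rho)}\mu\,\phi-\alpha\rho^{n-1},\qquad A(\rho):=\int_1^\rho\frac{s-s^{1-n}}{\Lambda(s)}\,ds.$$

Multiply by $e^{-A/\mu}$ and integrate. Since $\phi>0$ and $\phi(1^+)=1$,

$$\frac1{\alpha_{AG}}\ge\int_1^\infty\rho^{n-1}e^{-A(\rho)/\mu}\,d\rho. \tag{11}$$

If $n=2$, then $A\sim\rho^2/(2\log\rho)$ at infinity. Substitute $\rho=s\sqrt{\mu\log\mu}$ in (11) and apply Fatou's lemma. This gives

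$$\liminf_{m\to\infty}\frac1{\alpha_{AG}\,\mu\log\mu}\ge\int_0^\infty se^{-s^2}ds=\frac12 .$$

Together with $\alpha_+\le\alpha_{AG}$ and Theorem 2(b), this proves Theorem 3 for $n=2$.

If $n\ge3$, then $A\sim(n-2)\rho^2/2$. The substitution $\rho=s\sqrt\mu$ gives in the same way

$$\liminf_{m\to\infty}\frac1{\alpha_{AG}\,\mu^{n/2}}\ge\int_0^\infty s^{n-1}e^{-(n-2)s^2/2}ds=\frac1{c_n}. \tag{12}$$

### 5.2. The lower bound for $n\ge3$

**Lemma 9.** *Let $0<c<c_n$ and $\varepsilon=c\,m^{1-n/2}$. There are $\eta,\lambda\in(0,1)$ and $m_0$, depending only on $n$ and $c$, such that the following holds for $m\ge m_0$. If $u$ is an ancient solution and $w=u^m$ satisfies $w(\cdot,0)\le1$ in $B_1$ and $w(0,0)\le\eta$, then $w(\cdot,0)\le\lambda^\varepsilon$ in $B_\lambda$.*

*Proof.* *Step 1: parameters.* Fix $\eta\in(0,\frac14)$ with $(1-4\eta)^{1+n/2}c_n>c$. Let $p(x,y,s)$ be the Dirichlet heat kernel of $B_{1/2}$. Choose $s_0,a\in(0,\frac14)$, with $a^2\le\eta$, such that

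$$p(x,y,s)\ge(1-\eta)(4\pi s)^{-n/2}\quad\text{if }s\le2s_0\text{ and }|x|,|y|\le a\sqrt s. \tag{13}$$

For $\delta\in(0,s_0)$ put $\lambda=a\sqrt\delta$. As $\delta\to0$, the integral in (14) below is asymptotic to $\log(1/\delta)\sim2\log(1/\lambda)$. So we can fix $\delta$ such that

$$(1-4\eta)^{1+n/2}\,\frac{c_n}2\int_\delta^{s_0}\frac{s^{n/2}\,ds}{(\delta+s)^{1+n/2}}\ge c\log\frac1\lambda. \tag{14}$$

*Step 2: linear relations.* By (F3), $u$ is nondecreasing in $t$, so $u\le1$ in $B_1\times(-\infty,0]$. The function $\psi(u)=mu-u^m$ is increasing on $[0,1]$. For $s\ge0$ put

$$Z(y,s)=1-w(y,-s/m),\qquad\Psi(y,s)=\psi(u(y,0))-\psi(u(y,-s/m)).$$

In $B_1$ we then have

$$-\Delta Z=Z_s+\Psi_s,\qquad Z_s,\Psi_s\ge0,\qquad0\le Z\le1,\qquad0\le\Psi\le m,\qquad\Psi(\cdot,0)=0. \tag{15}$$

Suppose the conclusion fails. Since $1-\lambda^\varepsilon\le\varepsilon\log(1/\lambda)$, there is $x\in B_\lambda$ with

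$$Z(x,0)<\varepsilon\log(1/\lambda). \tag{16}$$

Mollify $w$ and $\psi(u)$ in space and backward in time before forming $Z$ and $\Psi$. This preserves (15) on $\overline{B_{1/2}}$. So we may assume that $Z$ and $\Psi$ are smooth there, that (16) holds, and that $Z(0,s)\ge1-2\eta$ for all $s\ge0$.

By Green's identity and $Z\ge0$,

$$\frac d{ds}\int p(x,y,\delta+s)Z(y,s)\,dy\le-\int p(x,y,\delta+s)\Psi_s(y,s)\,dy.$$

Also $\int p(x,y,\delta)Z(y,0)\,dy\le Z(x,0)$, because $Z(\cdot,0)$ is nonnegative and superharmonic. Therefore

$$Z(x,0)\ge\int p(x,y,\delta+1)Z(y,1)\,dy+\int_0^1\!\!\int p(x,y,\delta+s)\Psi_s\,dy\,ds. \tag{17}$$

*Step 3: the mass of $\Psi$.* By (16) and the first term of (17), the mean of $Z(\cdot,1)$ over $B_\lambda$ is at most $K(n,c)\varepsilon$. This is at most $\eta$ once $m$ is large. Since $Z$ is superharmonic in $y$ and nondecreasing in $s$, the mean of $Z(\cdot,s)$ over $\partial B_\lambda$ is at most $\eta$ for $0\le s\le1$.

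Let $\mathcal N(y)=|y|^{2-n}/(n(n-2)|B_1|)$, so that $\int_{B_R}\mathcal N=R^2/(2(n-2))$. Green's representation of $Z(0,s)$ in $B_\lambda$ gives

$$\int_{B_\lambda}\mathcal N\,(Z_s+\Psi_s)\,dy\ge1-3\eta\qquad(0\le s\le1).$$

Integrate in $s$, using $0\le Z\le1$ and $\lambda^2\le\eta\delta$. We get

$$\int_{B_\lambda}\mathcal N\,\Psi(y,s)\,dy\ge(1-4\eta)s\qquad(\delta\le s\le1).$$

Let $I(s)=\int_{B_\lambda}\Psi(y,s)\,dy$, and define $R$ by $I(s)=m|B_R|$. Since $0\le\Psi\le m$ and $\mathcal N$ is radially decreasing, the left side above is at most $m\int_{B_R}\mathcal N$. Hence

$$I(s)\ge m^{1-n/2}|B_1|\big(2(n-2)(1-4\eta)s\big)^{n/2}\qquad(\delta\le s\le1). \tag{18}$$

*Step 4: conclusion.* Use the second term of (17), then (13), and integrate by parts:

$$Z(x,0)\ge(1-\eta)\int_0^{s_0}\frac{I'(s)\,ds}{(4\pi(\delta+s))^{n/2}}\ge\frac{(1-\eta)\,n}{2(4\pi)^{n/2}}\int_\delta^{s_0}\frac{I(s)\,ds}{(\delta+s)^{1+n/2}}.$$

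We have $\frac n2|B_1|\big(\frac{n-2}{2\pi}\big)^{n/2}=c_n/2$. So (18) and (14) give $Z(x,0)\ge\varepsilon\log(1/\lambda)$, contradicting (16). ∎

Now let $m$ be large and $\sigma>m/\varepsilon=m^{n/2}/c$. We prove (L$_\sigma$). Let $u$ be an ancient solution with $|\nabla u^\sigma|$ bounded, and put $M(R)=\sup_{B_R}u^m(\cdot,0)$. Then

$$M(R)=O(R^{m/\sigma})=o(R^\varepsilon)\quad\text{as }R\to\infty.$$

Suppose $M$ is unbounded, and choose $R_0$ with $u^m(0,0)<\eta M(R_0)$. For $R\ge R_0$, apply Lemma 9 to $M(R)^{-1/m}u(Rx,R^2M(R)^{-\mu/m}t)$. This gives $M(\lambda R)\le\lambda^\varepsilon M(R)$. Thus $M(\lambda^{-k}R_0)\ge\lambda^{-k\varepsilon}M(R_0)$ for all $k$, contradicting the growth bound.

So $u(\cdot,0)$ is bounded, and by (F3) so is $u$. Applying (F1) to $u(Rx,R^2t)$ and letting $R\to\infty$ shows that $u$ is constant.

Lemma 7 now gives $\alpha_+\ge c\,m^{-n/2}$ for all large $m$. Since $c<c_n$ was arbitrary, this bound, (12) and $\alpha_+\le\alpha_{AG}$ prove Theorem 3. ∎
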